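\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}
\title{The exact Schr\"odinger uncertainty relation for Wigner-Yanase-Dyson and metric adjusted skew information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We determine exactly which values the covariance matrix, the Wigner-Yanase-Dyson skew information matrix and the commutator expectation of two observables can take together. We then find the best constants in the Schr\"odinger-type relations of Furuichi and Yanagi for all values of the two parameters. In particular, the factor $4\alpha(1-\alpha)$ in their first theorem can be replaced by $1$. Finally, for every regular operator monotone function and every even number of observables, we find the exact maximum of the commutator determinant when the covariance and skew information matrices are prescribed. These results strengthen those of [J. Math. Anal. Appl., Vol.388(2012), 1147] and the later refinement by Yu and Oh. We also disprove a conjecture of Yu and Oh.

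\section{Introduction}
Wigner and Yanase \cite{WY} introduced skew information to measure how far a state is from commuting with an observable. Lieb \cite{Lieb} proved the convexity of Dyson's one-parameter version, and Hansen \cite{Han} showed that every regular monotone metric in the sense of Petz \cite{Petz} gives a quantity of the same kind. Since these quantities describe the quantum part of the variance, it is natural to ask how much of the uncertainty principle they account for.

Throughout, $\rho$ is a density operator on a separable Hilbert space, not necessarily invertible. Observables are bounded and self-adjoint, and $A_0\equiv A-\Tr[\rho A]$. With $\Cov_\rho(A,B)\equiv\Tr[\rho A_0B_0]$ and $V_\rho(A)\equiv\Cov_\rho(A,A)$, Schr\"odinger's form \cite{Schr} of the Heisenberg relation is
\begin{equation}\label{schr}
V_\rho(A)V_\rho(B)-|\re\Cov_\rho(A,B)|^2\ge\tfrac14|\Tr[\rho[A,B]]|^2 .
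\end{equation}
For $0<\alpha<1$, the correlation measure and the Wigner-Yanase-Dyson skew information are
$$
\Corr_{\rho,\alpha}(A,B)\equiv\Tr[\rho AB]-\Tr[\rho^\alpha A\rho^{1-\alpha}B],\qquad I_{\rho,\alpha}(A)\equiv\Corr_{\rho,\alpha}(A,A).
$$
We put $J_{\rho,\alpha}\equiv2V_\rho-I_{\rho,\alpha}$ and $U_{\rho,\alpha}\equiv\sqrt{I_{\rho,\alpha}J_{\rho,\alpha}}$. Luo \cite{Luo} for $\alpha=1/2$, and Yanagi \cite{Y1} in general, proved
\begin{equation}\label{yan}
U_{\rho,\alpha}(A)U_{\rho,\alpha}(B)\ge\alpha(1-\alpha)|\Tr[\rho[A,B]]|^2 .
\end{equation}
Furuichi \cite{Fu} added a correlation term for $\alpha=1/2$. Furuichi and Yanagi \cite[Theorem 2.1]{FY} extended his result to
\begin{equation}\label{fy1}
U_{\rho,\alpha}(A)U_{\rho,\alpha}(B)\ge4\alpha(1-\alpha)|\Corr_{\rho,\alpha}(A,B)|^2\qquad(\alpha\ge1/2).
\end{equation}
For the metric adjusted quantities of a regular operator monotone function $f$, recalled in Section 4, they obtained \cite[Theorem 4.7]{FY}
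\begin{equation}\label{fy2}
U^f_\rho(A)U^f_\rho(B)\ge4f(0)|\Corr^f_\rho(A,B)|^2\qquad\text{if}\quad \frac{x+1}2+\tilde f(x)\ge2f(x)\ \ (x>0).
\end{equation}
See \cite{GI,Y2} for the corresponding Heisenberg-type relations, and \cite{KY,YFK,FCMC} for versions with generalized skew informations.

For observables $A_1,\dots,A_N$, consider the real $N\times N$ matrices
\begin{equation}\label{mats}
\bV_{ij}=\re\Cov_\rho(A_i,A_j),\qquad \bI_{ij}=\Corr^f_\rho(A_i,A_j),\qquad \bD_{ij}=\frac1{2i}\Tr[\rho[A_i,A_j]].
\end{equation}
Robertson's inequality \cite{Rob} is $\det\bV\ge\det\bD$. The strongest refinement in terms of these three matrices that we know is due to Yu and Oh \cite{YO}. From a block matrix inequality they derived
\begin{equation}\label{yo}
\det\bI\,\det(2\bV-\bI)\ge(4f(0)\lambda_f)^N(\det\bD)^2,\qquad
\lambda_f\equiv\min_{x\ge0}\frac{\frac{x+1}2+\tilde f(x)}{2f(x)} .
\end{equation}
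They showed that $\lambda_f=1$ in the Wigner-Yanase-Dyson case, and conjectured that $\lambda_f=\min\{1,1/(4f(0))\}$ for all $f$. Recent sharp inequalities such as \cite{KMY,Kim,Y3} use further data, namely the extreme eigenvalues of $\rho$, and so address a different question.

The relations above leave a gap. For example, in a pure state (\ref{yo}) gives (\ref{schr}) only with a loss of the factor $4\alpha(1-\alpha)$. The purpose of this paper is to replace them by the exact constraint. Let $N=2m$, and let $\mu_1\le\dots\le\mu_{2m}$ be the eigenvalues of $\bV^{-1}\bI$. Our main result, Theorem \ref{main}, states that for every regular $f$
\begin{equation}\label{intro}
\det\bD\le\det\bV\prod_{j=1}^mG_f(\mu_{2j-1},\mu_{2j})^2 ,
\end{equation}
and that equality is attained for \emph{every} possible pair $(\bV,\bI)$. Here $G_f$ is a function of two variables that depends only on $f$. For two observables this describes all possible triples $(\bV,\bI,\bD)$. Section 2 treats two observables in the Wigner-Yanase-Dyson case, with an explicit formula for $G_f$. Section 3 gives the best constants in (\ref{fy1}) and its two-parameter version. Section 4 proves (\ref{intro}) and disproves the conjecture of Yu and Oh.

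\section{The exact relation for Wigner-Yanase-Dyson skew information}
In this section $0<\alpha<1$, $\beta\equiv|2\alpha-1|$, and $\bI_{ij}=\re\Corr_{\rho,\alpha}(A_i,A_j)$. For $0\le t\le1$ put
$$
\varphi_\alpha(t)\equiv1-\tfrac12\left\{(1+t)^\alpha(1-t)^{1-\alpha}+(1+t)^{1-\alpha}(1-t)^\alpha\right\},
$$
so that
$$
\varphi_\alpha(\tanh\theta)=1-\frac{\cosh\beta\theta}{\cosh\theta}.
$$
This is an increasing bijection of $[0,1]$, and we denote its inverse by $\tau=\tau_\alpha$. For $0\le\mu\le\nu\le1$ with $\mu<1$, define
\begin{equation}\label{Galpha}
G_\alpha(\mu,\nu)\equiv\max_{0\le a\le\mu}\frac{\tau_\alpha(a)\sqrt{(1-\mu)(1-\nu)}+\sqrt{(\mu-a)(\nu-a)}}{1-a},
\end{equation}
and put $G_\alpha(1,1)\equiv1$.

\begin{The}\label{two}
Let $\bV$ and $\bI$ be real symmetric $2\times2$ matrices with $\bV>0$, and let $d\in\mathbb R$. There exist a state $\rho$ and observables $A,B$ with covariance matrix $\bV$, skew information matrix $\bI$ and $\frac1{2i}\Tr[\rho[A,B]]=d$ if and only if $0\le\bI\le\bV$ and
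\begin{equation}\label{twoineq}
d^2\le G_\alpha(\mu,\nu)^2\det\bV,
\end{equation}
where $\mu\le\nu$ are the eigenvalues of $\bV^{-1}\bI$. Equality in (\ref{twoineq}) can always be attained in dimension at most four.
\end{The}

Since $\det\bV$ is the left side of (\ref{schr}), the theorem gives the optimal factor $G_\alpha^{-2}\ge1$ by which the right side of (\ref{schr}) can be multiplied once $\bV$ and $\bI$ are known. If $\bV$ is singular, then $d=0$ by (\ref{schr}).

We prepare three lemmas. Given a finite or countable sequence $(s_k)$ in $[0,1]$, regard the complex sequence space $\ell^2$ as a real vector space. For bounded real functions $w,\kappa$ on $[0,1]$, put
$$
\langle x,y\rangle_w\equiv\sum_kw(s_k)\re(x_k\overline{y_k}),\qquad
\Omega_\kappa(x,y)\equiv\sum_k\kappa(s_k)\im(x_k\overline{y_k}),
$$
and $\|x\|_w^2\equiv\langle x,x\rangle_w$. The subscripts $1$ and $s$ stand for the constant function and the identity function. A \emph{configuration} consists of $(s_k)$ and vectors $x^1,\dots,x^N\in\ell^2$. Its \emph{triple} is formed by the matrices
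$$
\left(\langle x^i,x^j\rangle_1\right),\qquad\left(\langle x^i,x^j\rangle_s\right),\qquad\left(\Omega_\tau(x^i,x^j)\right).
$$

\begin{Lem}\label{model}
\begin{itemize}
\item[(i)] The matrices $(\bV,\bI,\bD)$ of any state and observables form the triple of a configuration. In particular, $0\le\bI\le\bV$.
\item[(ii)] The triple of a configuration with $n$ points $s_k$ comes from a state and observables on $\mathbb C^{2n}$.
\item[(iii)] The set of triples is convex, and it is invariant under $\bD\mapsto-\bD$ and under simultaneous real congruence. The same holds for the triples of finite configurations.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Take an orthonormal eigenbasis of $\rho$ with eigenvalues $\lambda_j$, and let $a_{jl}$, $b_{jl}$ be the matrix elements of $A_0$, $B_0$. As indices $k$ use the unordered pairs $\{j,l\}$ with $\lambda_j+\lambda_l>0$, written so that $\lambda_j\ge\lambda_l$. Put
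$$
t_k=\frac{\lambda_j-\lambda_l}{\lambda_j+\lambda_l},\qquad s_k=\varphi_\alpha(t_k),\qquad
x_k=\begin{cases}\sqrt{\lambda_j+\lambda_l}\,a_{jl}&(j\ne l),\\ \sqrt{\lambda_j}\,a_{jj}&(j=l),\end{cases}
$$
and define $y$ from $B$ in the same way. Then $\|x\|_1^2=V_\rho(A)<\infty$. We have $\Cov_\rho(A,B)=\sum_{j,l}\lambda_ja_{jl}\overline{b_{jl}}$ and
\begin{equation}\label{corrsum}
\Corr_{\rho,\alpha}(A,B)=\sum_{j,l}(\lambda_j-\lambda_j^\alpha\lambda_l^{1-\alpha})a_{jl}\overline{b_{jl}} .
\end{equation}
Combining the terms $(j,l)$ and $(l,j)$ gives
$$
\Cov_\rho(A,B)=\langle x,y\rangle_1+i\,\Omega_\tau(x,y),\qquad \re\Corr_{\rho,\alpha}(A,B)=\langle x,y\rangle_s .
$$
Finally, $\im\Cov_\rho(A,B)=\frac1{2i}\Tr[\rho[A,B]]$.

(ii) With $t_k=\tau(s_k)$, take
$$
\rho=\frac1{2n}\bigoplus_{k=1}^n\begin{pmatrix}1+t_k&0\\0&1-t_k\end{pmatrix},\qquad
A_i=\sqrt n\bigoplus_{k=1}^n\begin{pmatrix}0&x^i_k\\ \overline{x^i_k}&0\end{pmatrix}.
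$$
The construction in (i) returns the given coordinates, and all other coordinates are zero.

(iii) For convexity, concatenate two sequences and use the vectors $\sqrt{1-r}\,x^i\oplus\sqrt r\,y^i$. Complex conjugation changes the sign of $\bD$. Real linear combinations of the vectors give congruences.
\end{proof}

The next lemma is the usual Schwarz step in this subject. It is essentially the Gram matrix observation of \cite{YO}. What matters below is the choice of the weights.

\begin{Lem}\label{cs}
\begin{itemize}
\item[(i)] If $w,w'\ge0$ and $ww'\ge\kappa^2$, then $\Omega_\kappa(x,y)^2\le\|x\|_w^2\|y\|_{w'}^2$.
\item[(ii)] If $s\,w(s)\ge\kappa(s)^2$ and $w(s)\ge\varepsilon s$ on $[0,1]$, where $\varepsilon\ge0$, then
$$
\|x\|_s^2\|y\|_w^2\ge\varepsilon\langle x,y\rangle_s^2+\Omega_\kappa(x,y)^2 .
$$
\end{itemize}
\end{Lem}

\begin{proof}
Part (i) is the Schwarz inequality. If $\|y\|_s=0$, then (ii) follows from (i). Otherwise apply (i) to $x-ry$ and $y$, with $r=\langle x,y\rangle_s/\|y\|_s^2$. This gives
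$$
\Omega_\kappa(x,y)^2\le\left(\|x\|_s^2-\langle x,y\rangle_s^2/\|y\|_s^2\right)\|y\|_w^2,
$$
and (ii) follows because $\|y\|_w^2\ge\varepsilon\|y\|_s^2$.
\end{proof}

\begin{Lem}\label{quad}
There are strictly concave quadratic polynomials $Q_a$, depending continuously on $a\in[0,1)$, such that $Q_a\ge\tau_\alpha^2$ on $[0,1]$, with equality at $a$ and at $1$. Moreover,
$$
Q_0(s)=\frac{s\{2-(1+\beta^2)s\}}{1-\beta^2}.
$$
\end{Lem}

\begin{proof}
If $\beta=0$, then $\tau(s)^2=s(2-s)$, and we take this polynomial for every $a$.

Let $\beta>0$. For $\theta\ge0$ put $X=\cosh^2\beta\theta$ and $Y=\cosh\theta\cosh\beta\theta$. Then
$$
\frac{dY}{dX}=R(\theta)\equiv\frac{\sinh\theta}{2\beta\sinh\beta\theta}+\frac{\cosh\theta}{2\cosh\beta\theta},\qquad R(0)=\frac{1+\beta^2}{2\beta^2}>1 .
$$
Both summands increase with $\theta$, because $\theta\coth\theta$ and $\theta\tanh\theta$ are increasing and $\beta<1$. Hence $Y$ is a convex function of $X$.

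Let $a=\varphi_\alpha(\tanh\theta_a)$, $R_a=R(\theta_a)$ and $K_a=R_aX(\theta_a)-Y(\theta_a)$. The tangent line at $\theta_a$ gives $R_aX-Y\le K_a$ for all $\theta$, with equality at $\theta_a$. Taking $\theta=0$ shows that $K_a\ge R_a-1>0$. Now divide by $\cosh^2\theta$ and put $s=\varphi_\alpha(\tanh\theta)$. We get $R_a(1-s)^2-(1-s)\le K_a(1-\tau(s)^2)$, that is,
$$
\tau(s)^2\le Q_a(s)\equiv1+\frac{(1-s)-R_a(1-s)^2}{K_a}.
$$
Equality holds at $s=a$ and at $s=1$. For $a=0$ we have $K_0=R_0-1=(1-\beta^2)/(2\beta^2)$, which gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{model} we may work with configurations $(x,y)$, and we may assume that $\bV$ is the identity matrix and $\bI=\diag(\mu,\nu)$ with $0\le\mu\le\nu\le1$.

If $\mu=1$, then $d^2\le1$ by (\ref{schr}), and equality holds for the one-point configuration $s_1=1$, $x=i$, $y=1$.

Let $\mu<1$. For $0\le a\le\mu$ put
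$$
(s_1,s_2)=(a,1),\qquad p=\frac{(1-\mu,\ \mu-a)}{1-a},\qquad q=\frac{(1-\nu,\ \nu-a)}{1-a}.
$$
These are probability vectors with means $\mu$ and $\nu$. The vectors $x_k=i\sqrt{p_k}$ and $y_k=\sqrt{q_k}$ have the required matrices $\bV$ and $\bI$. Their value of $d$ is
$$
g(a)\equiv\sum_{k=1}^2\tau(s_k)\sqrt{p_kq_k},
$$
which is the quotient in (\ref{Galpha}). Thus $d=G_\alpha(\mu,\nu)$ is attained on $\mathbb C^4$. In both cases, Lemma \ref{model}(iii) shows that every $d$ satisfying (\ref{twoineq}) is attained.

It remains to prove necessity for $\mu<1$. Since $Q_a$ is strictly concave, $Q_a(0)\ge0$ and $Q_a(1)=1$, it has simple roots $-\xi_a\le0$ and $\eta_a>1$. They are continuous in $a$, and $\xi_0=0$. Write $Q_a=\ell_a\ell_a'$, where $\ell_a(s)=s+\xi_a$ and $\ell_a'$ is a positive multiple of $\eta_a-s$. As these functions are affine, Lemma \ref{cs}(i) gives
\begin{equation}\label{dual2}
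d^2\le\ell_a(\mu)\ell_a'(\nu)
\end{equation}
for every configuration with the given $\bV,\bI$ and for every $a$.

For $0\le a\le\mu$, put $u_k=\ell_a(s_k)p_k$ and $v_k=\ell'_a(s_k)q_k$, with $s_k,p_k,q_k$ as above. Since $Q_a=\tau^2$ at both points, $g(a)=\sqrt{u_1v_1}+\sqrt{u_2v_2}$. Therefore
$$
\ell_a(\mu)\ell_a'(\nu)-g(a)^2=(u_1+u_2)(v_1+v_2)-g(a)^2=\left(\sqrt{u_1v_2}-\sqrt{u_2v_1}\right)^2 .
$$
At $a=0$ we have $u_1=0$, and at $a=\mu$ we have $u_2=0$. So the continuous function $u_1v_2-u_2v_1$ vanishes at some $a\in[0,\mu]$. For this $a$, (\ref{dual2}) reads $d^2\le g(a)^2\le G_\alpha(\mu,\nu)^2$.
\end{proof}

\begin{Rem}\label{compare}
For $\alpha=1/2$ the proof gives $G_{1/2}(\mu,\nu)^2=\mu(2-\nu)$. In this case (\ref{twoineq}) is the two-observable inequality of Yu and Oh, and Theorem \ref{two} adds its converse.

For general $\alpha$, the block matrix inequality behind (\ref{yo}) amounts, for $N=2$, to $4\alpha(1-\alpha)d^2\le\mu(2-\nu)\det\bV$. The choice $a=0$ in (\ref{dual2}) already gives
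$$
4\alpha(1-\alpha)G_\alpha(\mu,\nu)^2\le\mu(2-\nu)-(2\alpha-1)^2\mu\nu .
$$
Hence (\ref{twoineq}) is strictly stronger whenever $\alpha\ne1/2$ and $\bI>0$. For pure states it reduces to (\ref{schr}) for every $\alpha$.
\end{Rem}

The same choice adds a remainder term to (\ref{yan}) and to \cite[Corollary 3.3]{FY}.

\begin{Cor}
For $0<\alpha<1$, a state $\rho$ and observables $A,B$,
\begin{align*}
U_{\rho,\alpha}(A)U_{\rho,\alpha}(B)\ge{}&\alpha(1-\alpha)\left\{4|\re\Corr_{\rho,\alpha}(A,B)|^2+|\Tr[\rho[A,B]]|^2\right\}\\
&+(2\alpha-1)^2I_{\rho,\alpha}(A)I_{\rho,\alpha}(B).
\end{align*}
\end{Cor}

\begin{proof}
Apply Lemma \ref{cs}(ii) with $w=2-(1+\beta^2)s$, $\varepsilon=1-\beta^2=4\alpha(1-\alpha)$ and $\kappa=\sqrt\varepsilon\,\tau$. Lemma \ref{quad} gives the hypothesis $sw\ge\kappa^2$. Since $\|y\|_w^2=J_{\rho,\alpha}(B)-\beta^2I_{\rho,\alpha}(B)$, the right side of the corollary is at most $I_{\rho,\alpha}(A)J_{\rho,\alpha}(B)$. Exchange $A$ and $B$ and take the geometric mean of the two bounds.
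\end{proof}

\section{Best constants for the two-parameter correlation measure}
For $0\le\gamma\le1$, Furuichi and Yanagi considered
$$
\Corr_{\rho,\alpha,\gamma}\equiv\gamma\Corr_{\rho,\alpha}+(1-\gamma)\Corr_{\rho,1-\alpha}.
$$
They proved the analogue of (\ref{fy1}) for this measure, with the constant $4\alpha(1-\alpha)$, when $(2\alpha-1)(2\gamma-1)\ge0$ \cite[Theorem 3.2]{FY}. The next theorem gives the best constant for all parameters.

\begin{The}\label{const}
Let $0<\alpha<1$, $0\le\gamma\le1$ and
$$
c_{\alpha,\gamma}\equiv\min\left\{1,\ \frac{\alpha(1-\alpha)}{(\alpha+\gamma-2\alpha\gamma)^2}\right\}.
$$
Then, for every state $\rho$ and all observables $A,B$,
$$
U_{\rho,\alpha}(A)U_{\rho,\alpha}(B)\ge|\re\Corr_{\rho,\alpha,\gamma}(A,B)|^2+c_{\alpha,\gamma}|\im\Corr_{\rho,\alpha,\gamma}(A,B)|^2 .
$$
Neither coefficient can be increased, even for qubits and even if the other term is dropped.
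\end{The}

\begin{proof}
Choose $b\in[-1,1]$ with $b\beta=(2\alpha-1)(2\gamma-1)$, taking $b=0$ if $\beta=0$. Write $s=\varphi_\alpha(\tanh\theta)$ and $r=\sinh\beta\theta/\sinh\theta$. As $\theta$ runs from $0$ to $\infty$, $r$ runs monotonically from $\beta$ to $0$. Pairing the terms of (\ref{corrsum}) gives
\begin{equation}\label{kappa}
\Corr_{\rho,\alpha,\gamma}(A,B)=\langle x,y\rangle_s+i\,\Omega_\kappa(x,y),\qquad\kappa(s)\equiv(1-br)\tanh\theta .
\end{equation}
We also have $s(2-s)=(1-r^2)\tanh^2\theta$.

For $c\ge0$, the function $1-r^2-c(1-br)^2$ is concave in $r$. So it is nonnegative on $[0,\beta]$ exactly when it is nonnegative at both ends, that is, when
$$
c\le\min\left\{1,\frac{1-\beta^2}{(1-b\beta)^2}\right\}=c_{\alpha,\gamma}.
$$
Thus $c_{\alpha,\gamma}=\inf_{0<s\le1}s(2-s)/\kappa(s)^2$. Apply Lemma \ref{cs}(ii) with $w=2-s$, $\varepsilon=1$ and the kernel $\sqrt{c_{\alpha,\gamma}}\,\kappa$. It bounds the right side of the theorem by $I_{\rho,\alpha}(A)J_{\rho,\alpha}(B)$. Exchanging $A$ and $B$ and taking the geometric mean proves the inequality.

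For a one-point configuration at $s$ with $x=i$ and $y=1$, the left side is $s(2-s)$ and the correlation is $i\kappa(s)$. Hence $c_{\alpha,\gamma}$ is optimal. For a pure state and $A=B$, both sides equal $V_\rho(A)^2$, so the coefficient $1$ is optimal.
\end{proof}

Taking $\gamma=1$, we obtain the sharp form of (\ref{fy1}).

\begin{Cor}\label{sharpfy}
For $0<\alpha<1$, we have
$$
U_{\rho,\alpha}(A)U_{\rho,\alpha}(B)\ge\min\left\{1,\frac\alpha{1-\alpha}\right\}|\Corr_{\rho,\alpha}(A,B)|^2,
$$
and the constant is best possible. In particular, for $\alpha\ge1/2$ the factor $4\alpha(1-\alpha)$ in (\ref{fy1}) can be replaced by $1$.
\end{Cor}

\begin{Rem}
In the parameter range of \cite[Theorem 3.2]{FY}, we have $c_{\alpha,\gamma}>4\alpha(1-\alpha)$ unless $\alpha=1/2$ or $\gamma=1/2$. Also, $\Corr_{\rho,\alpha}(B,A)$ is the complex conjugate of $\Corr_{\rho,\alpha}(A,B)$. So Corollary \ref{sharpfy} removes the factor $4\alpha(1-\alpha)$ from the relation for the symmetric correlation measure \cite[Theorem 3.5]{FY} as well.
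\end{Rem}

\section{Metric adjusted correlation measure and several observables}
Let $\mathcal F^r_{op}$ be the set of operator monotone functions $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$, $f(x)=xf(1/x)$ and $f(0)\equiv\lim_{x\to0}f(x)>0$. Put $m_f(x,y)\equiv xf(y/x)$, extended by continuity to $x,y\ge0$, and
$$
\tilde f(x)\equiv\frac12\left\{x+1-\frac{f(0)(x-1)^2}{f(x)}\right\}.
$$
In the notation of Lemma \ref{model}, the metric adjusted correlation measure \cite{Han,FY} is
$$
\Corr^f_\rho(A,B)\equiv\frac{f(0)}2\sum_{\lambda_j\ne\lambda_l}\frac{(\lambda_j-\lambda_l)^2}{m_f(\lambda_j,\lambda_l)}\,a_{jl}\overline{b_{jl}} .
$$
It is real and symmetric. We put $I^f_\rho(A)\equiv\Corr^f_\rho(A,A)$ and $U^f_\rho\equiv\sqrt{I^f_\rho(2V_\rho-I^f_\rho)}$. Define
$$
\varphi_f(t)\equiv\frac{2f(0)\,t^2}{m_f(1+t,1-t)}\qquad(0\le t\le1).
$$
Since $f$ is concave and symmetric, the denominator is an even concave function of $t\in[-1,1]$. It is therefore nonincreasing on $[0,1]$, with values from $1$ to $2f(0)$. Hence $\varphi_f$ is a continuous increasing bijection of $[0,1]$. In this section $\tau=\tau_f$ is its inverse and $\Omega=\Omega_\tau$.

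Lemma \ref{model} holds for the matrices (\ref{mats}), with the same proof and with $\varphi_f$ in place of $\varphi_\alpha$. For
$$
f_{WYD}(x)=\frac{\alpha(1-\alpha)(x-1)^2}{(x^\alpha-1)(x^{1-\alpha}-1)}
$$
we have $\varphi_f=\varphi_\alpha$.

\begin{Def}\label{Gdef}
For $\mu,\nu\in[0,1]$, let
$$
G_f(\mu,\nu)\equiv\max\sum_k\tau_f(s_k)\sqrt{p_kq_k},
$$
where the maximum is over finitely many points $s_k\in[0,1]$ and probability vectors $p,q$ with $\sum_kp_ks_k=\mu$ and $\sum_kq_ks_k=\nu$.
\end{Def}

\begin{The}\label{main}
Let $f\in\mathcal F^r_{op}$ and $N=2m$. Let $\bV>0$ and $\bI$ be real symmetric $N\times N$ matrices with $0\le\bI\le\bV$, and let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $\bV^{-1}\bI$. If a state and $N$ observables have covariance matrix $\bV$ and skew information matrix $\bI$, then
\begin{equation}\label{mainineq}
0\le\det\bD\le\det\bV\prod_{j=1}^mG_f(\mu_{2j-1},\mu_{2j})^2 .
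\end{equation}
Conversely, every value in this closed interval is attained in finite dimension with the given $\bV$ and $\bI$.
\end{The}

The difficulty is that each factor in (\ref{mainineq}) has its own optimal pair of weights, while a Gram matrix argument uses one pair for all the observables. We need three lemmas. The first is a duality statement of the kind familiar from moment problems \cite{KS}. Call a pair $(\ell,\ell')$ of affine functions \emph{admissible} if $\ell,\ell'\ge0$ and $\ell\ell'\ge\tau^2$ on $[0,1]$.

\begin{Lem}\label{dual}
The maximum in Definition \ref{Gdef} exists, and $G_f$ is upper semicontinuous. Every admissible pair satisfies $G_f(\mu,\nu)^2\le\ell(\mu)\ell'(\nu)$. If $0<\mu,\nu<1$, then equality holds for some admissible pair.
\end{Lem}

\begin{proof}
Let $C\subset\mathbb R^5$ be the convex cone generated by the vectors $(p,ps,q,qs,z)$ with $s\in[0,1]$, $p,q\ge0$ and $|z|\le\tau(s)\sqrt{pq}$. The generators with $p+q=1$ form a compact subset of a hyperplane that misses the origin, so $C$ is closed. Consequently
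$$
H(P,P',Q,Q')\equiv\max\{z:(P,P',Q,Q',z)\in C\}
$$
is well defined and upper semicontinuous on the cone $\{0\le P'\le P,\ 0\le Q'\le Q\}$. It is concave and positively homogeneous, and $G_f(\mu,\nu)=H(1,\mu,1,\nu)$. The inequality for admissible pairs is the Schwarz inequality.

If $0<\mu,\nu<1$, then $(1,\mu,1,\nu)$ is an interior point. So there is a linear functional $\Lambda\ge H$ that agrees with $H$ there. Write $\Lambda(p,ps,q,qs)=\frac12\{p\ell(s)+q\ell'(s)\}$ with $\ell,\ell'$ affine. Then
$$
p\ell(s)+q\ell'(s)\ge2\tau(s)\sqrt{pq}\qquad\text{for all }p,q\ge0,
$$
so $(\ell,\ell')$ is admissible. Finally, $G_f(\mu,\nu)=\frac12\{\ell(\mu)+\ell'(\nu)\}\ge\sqrt{\ell(\mu)\ell'(\nu)}$.
\end{proof}

A \emph{weight} is a strictly positive continuous function on $[0,1]$. We write $w\preceq w'$ if $w/w'$ is nondecreasing. This relation is transitive, and any two affine weights are comparable.

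For linearly independent $v_1,\dots,v_N\in\ell^2$, let $\Gamma_k(w)$ be the Gram determinant of $v_1,\dots,v_k$ for $\langle\cdot,\cdot\rangle_w$, with $\Gamma_0=1$. For weights $w_1,\dots,w_N$ put
$$
\Delta(v;w)\equiv\prod_{i=1}^N\frac{\Gamma_i(w_i)}{\Gamma_{i-1}(w_i)} .
$$
The $i$th factor is the squared distance, in the norm $\|\cdot\|_{w_i}$, from $v_i$ to the real span of $v_1,\dots,v_{i-1}$. The next lemma is the main step.

\begin{Lem}\label{key}
Let $\pi$ be an involution of $\{1,\dots,N\}$ without fixed points, and suppose that $\Omega(v_i,v_j)=0$ unless $j=\pi(i)$. Let $w_1\preceq\dots\preceq w_N$ be weights with $w_iw_{\pi(i)}\ge\tau^2$ for all $i$. Then
$$
\prod_{i<\pi(i)}\Omega(v_i,v_{\pi(i)})^2\le\Delta(v;w).
$$
\end{Lem}

\begin{proof}
We use downward induction on the number of inversions of the permutation $\pi$. This number is largest for $\pi(i)=N+1-i$. In that case $\Omega(v_i,v_j)=0$ for $i+j\le N$. So $\Omega(v_i,v_{N+1-i})$ does not change if we subtract from each of its two arguments a combination of the vectors preceding that argument. By Lemma \ref{cs}(i), its square is at most the product of the $i$th and $(N+1-i)$th factors of $\Delta$. This proves the claim for this $\pi$.

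For any other $\pi$, there is $k$ such that $a\equiv\pi(k)<b\equiv\pi(k+1)$. The four indices $k,k+1,a,b$ are distinct, since $\pi(k)=k+1$ would give $a>b$. The functions
$$
g=w_k/w_{k+1},\qquad h=w_a/w_b
$$
are nondecreasing.

\emph{Step 1: rescaling.} Choose $s^*$ with $g(s^*)h(s^*)=1$ if such a point exists. Otherwise take $s^*=0$ if $gh>1$ everywhere, and $s^*=1$ if $gh<1$ everywhere. Multiply $w_k$ by $c=\sqrt{h(s^*)/g(s^*)}$ and divide $w_a$ by $c$. This changes neither the hypotheses nor $\Delta$. Now $g(s^*)=h(s^*)$, and in each of the three cases monotonicity shows that
$$
(g-1)(h-1)\ge0\quad\text{on }[0,1].
$$
From $w_kw_a\ge\tau^2$ and $w_{k+1}w_b\ge\tau^2$ we then obtain
$$
w_{k+1}w_a\ge\tau^2\max\{1/g,h\}\ge\tau^2,\qquad w_kw_b\ge\tau^2\max\{g,1/h\}\ge\tau^2 .
$$

\emph{Step 2: merging two weights.} Put $\bar w=\min\{w_k,w_{k+1}\}$. By Step 1, $\bar ww_a\ge\tau^2$ and $\bar ww_b\ge\tau^2$. Since $w_k/\bar w=\max\{1,g\}$ and $\bar w/w_{k+1}=\min\{1,g\}$ are nondecreasing, we have $w_k\preceq\bar w\preceq w_{k+1}$. Replace both $w_k$ and $w_{k+1}$ by $\bar w$. The weights remain ordered, and $\Delta$ does not increase.

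\emph{Step 3: exchanging two vectors.} The $k$th and $(k+1)$th factors of $\Delta$ now have the product $\Gamma_{k+1}(\bar w)/\Gamma_{k-1}(\bar w)$. So exchanging $v_k$ and $v_{k+1}$ changes neither $\Delta$ nor the left side of the inequality. The new involution matches $k$ with $b$ and $k+1$ with $a$. It satisfies the hypotheses by Step 2, and it has two more inversions than $\pi$. The induction hypothesis finishes the proof.
\end{proof}

The third lemma bounds $\Delta$ by the min-max principle \cite[Chapter III]{Bh}.

\begin{Lem}\label{sort}
Let $\langle e_i,e_j\rangle_1=\delta_{ij}$ and $\langle e_i,e_j\rangle_s=\mu_i\delta_{ij}$, where $\mu_1\le\dots\le\mu_N$. Let $u_i\in e_i+\spn(e_1,\dots,e_{i-1})$. Let $\ell_1,\dots,\ell_N$ be affine weights, and let $\sigma$ be a permutation with $\ell_{\sigma(1)}\preceq\dots\preceq\ell_{\sigma(N)}$. Then $v_k=u_{\sigma(k)}$ and $w_k=\ell_{\sigma(k)}$ satisfy
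$$
\Delta(v;w)\le\prod_{i=1}^N\ell_i(\mu_i).
$$
\end{Lem}

\begin{proof}
Let $\nu_{k,1}\le\dots\le\nu_{k,k}$ be the eigenvalues of $\langle\cdot,\cdot\rangle_s$ relative to $\langle\cdot,\cdot\rangle_1$ on $\spn(v_1,\dots,v_k)$. For an affine weight $\ell$ we have
$$
\Gamma_k(\ell)=\Gamma_k(1)\prod_{r=1}^k\ell(\nu_{k,r}).
$$
Let $i_1<\dots<i_k$ be the numbers $\sigma(1),\dots,\sigma(k)$ in increasing order. The $r$-dimensional space spanned by $u_{i_1},\dots,u_{i_r}$ lies in $\spn(e_1,\dots,e_{i_r})$. Hence $\nu_{k,r}\le\mu_{i_r}$ by the min-max principle. Since $w_k/w_{k+1}$ is nondecreasing,
$$
\frac{\Gamma_k(w_k)}{\Gamma_k(w_{k+1})}\le\prod_{r=1}^k\frac{w_k(\mu_{\sigma(r)})}{w_{k+1}(\mu_{\sigma(r)})}\qquad(1\le k<N).
$$
Also $\Gamma_N(1)=1$, so $\Gamma_N(w_N)=\prod_{r=1}^Nw_N(\mu_{\sigma(r)})$. The product of these $N$ relations has $\Delta(v;w)$ on the left. The right side telescopes to $\prod_rw_r(\mu_{\sigma(r)})=\prod_i\ell_i(\mu_i)$.
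\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{model} we may work with configurations $e_1,\dots,e_N$, and we may assume that $\bV$ is the identity matrix and $\bI=\diag(\mu_1,\dots,\mu_N)$. The determinant of a real antisymmetric matrix is nonnegative.

We first prove attainment. For each $j$, take a maximizer $(s_k,p_k,q_k)$ for $G_f(\mu_{2j-1},\mu_{2j})$, using disjoint index sets for different $j$. Put $e_{2j-1}=(i\sqrt{p_k})$ and $e_{2j}=(\sqrt{q_k})$ on the $j$th index set, and zero elsewhere. This configuration has the prescribed $\bV$ and $\bI$. Its matrix $\bD$ is block diagonal with $\bD_{2j-1,2j}=G_f(\mu_{2j-1},\mu_{2j})$, which gives equality in (\ref{mainineq}). By Lemma \ref{model}(iii), $r\bD$ is also attained for all $-1\le r\le1$.

For the upper bound, assume first that all $\mu_i$ lie in $(0,1)$ and that all leading principal minors of $\bD$ of even order are nonzero. Then $\Omega$ is nondegenerate on each space $E_j=\spn(e_1,\dots,e_{2j})$. Put $E_0=\{0\}$. For $i\in\{2j-1,2j\}$, let $u_i$ be the unique vector in $e_i+E_{j-1}$ that is $\Omega$-orthogonal to $E_{j-1}$. Vectors from different pairs are then $\Omega$-orthogonal. The change of basis has determinant $1$, so
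$$
\det\bD=\prod_{j=1}^m\Omega(u_{2j-1},u_{2j})^2 .
$$
By Lemma \ref{dual}, choose admissible pairs $(\ell_{2j-1},\ell_{2j})$ with
$$
\ell_{2j-1}(\mu_{2j-1})\,\ell_{2j}(\mu_{2j})=G_f(\mu_{2j-1},\mu_{2j})^2 .
$$
For $\varepsilon>0$, the functions $\ell_i+\varepsilon$ are affine weights, and the pairs remain admissible. Sort these weights by $\preceq$ and reorder the vectors $u_i$ in the same way. Lemma \ref{key} applies, with $\pi$ the involution that records the new positions of the pairs. Together with Lemma \ref{sort}, it gives
$$
\det\bD\le\Delta\le\prod_{i=1}^N\{\ell_i(\mu_i)+\varepsilon\}.
$$
Letting $\varepsilon\to0$ proves (\ref{mainineq}) under our assumptions.

For the general case, let $\bD^0$ be block diagonal with $\bD^0_{2j-1,2j}=\tau(1/2)>0$. The triple $(\bV,\frac12\bV,\bD^0)$ comes from a configuration with $m$ points, all equal to $1/2$. By convexity,
$$
\left(\bV,\ (1-r)\bI+\tfrac r2\bV,\ (1-r)\bD+r\bD^0\right)
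$$
is the triple of a configuration for $0<r\le1$. Its eigenvalues $(1-r)\mu_i+r/2$ lie in $(0,1)$. Its leading minors of even order are polynomials in $r$ that do not vanish at $r=1$. So the case already proved applies for all but finitely many $r$. Let $r\to0$ and use the upper semicontinuity of $G_f$.
\end{proof}

\begin{Rem}
For $m=1$, Theorem \ref{main} gives a necessary and sufficient condition on $(\bV,\bI,\bD)$, because both signs of $\bD_{12}$ occur. Thus it implies every inequality between these quantities that holds for all states in all dimensions. For $m\ge2$ it determines the range of $\det\bD$, but not the set of all possible matrices $\bD$.

Comparison with Theorem \ref{two} shows that $G_{f_{WYD}}(\mu,\nu)$ is given by (\ref{Galpha}) for $\mu\le\nu$. For the quantum Fisher information, $f(x)=(1+x)/2$, we have $\tau(s)^2=s$ and $G_f(\mu,\nu)^2=\mu$ for $\mu\le\nu$. Indeed, the pair $(s,1)$ is admissible, and for $\nu>0$ equality holds with $q$ concentrated at $\nu$ and $p$ supported on $\{0,\nu\}$. The sharp bound in this case is
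$$
\det\bD\le\mu_1\mu_3\cdots\mu_{2m-1}\det\bV .
$$
\end{Rem}

\begin{Rem}
The arguments on configurations use only that the kernel of $\Omega$ is continuous, nonnegative, and positive at $1/2$. The kernel $\kappa$ in (\ref{kappa}) has these properties. Hence, for $f=f_{WYD}$, Theorem \ref{main} also holds for the matrix $(\im\Corr_{\rho,\alpha,\gamma}(A_i,A_j))$ in place of $\bD$, with $\kappa$ in place of $\tau_f$ in Definition \ref{Gdef}. This gives the exact constraint on the correlation measure in (\ref{fy1}).
\end{Rem}

We now compare Theorem \ref{main} with (\ref{fy2}) and (\ref{yo}). Put
$$
c_f\equiv\inf_{0<t\le1}\frac{\varphi_f(t)\{2-\varphi_f(t)\}}{4t^2}.
$$
The substitution $x=(1-t)/(1+t)$ and the symmetry of $f$ show that $c_f=f(0)\lambda_f$.

\begin{Cor}\label{old}
For every $f\in\mathcal F^r_{op}$, in the notation of Theorem \ref{main},
\begin{equation}\label{chain}
(4c_f)^m\det\bD\le\det\bV\prod_{j=1}^m\mu_{2j-1}(2-\mu_{2j})\le\sqrt{\det\bI\,\det(2\bV-\bI)} .
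\end{equation}
For two observables,
\begin{equation}\label{Uf}
U^f_\rho(A)U^f_\rho(B)\ge|\Corr^f_\rho(A,B)|^2+c_f|\Tr[\rho[A,B]]|^2,
\end{equation}
and neither coefficient in (\ref{Uf}) can be increased.
\end{Cor}

\begin{proof}
By definition, $4c_f\tau(s)^2\le s(2-s)$. The Schwarz inequality gives $4c_fG_f(\mu,\nu)^2\le\mu(2-\nu)$, and Theorem \ref{main} gives the first inequality in (\ref{chain}). The second follows from $\mu(2-\nu)\le\nu(2-\mu)$ for $\mu\le\nu$. Inequality (\ref{Uf}) and its optimality follow as in Theorem \ref{const}, with the kernel $\tau_f$ in place of $\kappa$.
\end{proof}

The outer inequality in (\ref{chain}) is (\ref{yo}). For $\bI>0$, the second inequality in (\ref{chain}) is strict unless $\mu_{2j-1}=\mu_{2j}$ for all $j$. Inequality (\ref{Uf}) is implicit in \cite{YO}, where it is written out in the Wigner-Yanase case. It contains (\ref{fy2}), since the condition there forces $4f(0)\le1$ as $x\to0$.

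The conjecture of Yu and Oh says that $c_f=\min\{f(0),1/4\}$. In fact it is their lower bound $\lambda_f\ge1-f(0)$ that is sharp.

\begin{Prop}
For every $f_0\in(0,1/2)$,
$$
\inf\{c_f:f\in\mathcal F^r_{op},\ f(0)=f_0\}=f_0(1-f_0)<\min\{f_0,1/4\}.
$$
\end{Prop}

\begin{proof}
We have $1\ge\varphi_f(t)\ge2f_0t^2$, and $s(2-s)$ is increasing on $[0,1]$. This gives the known bound $c_f\ge f_0(1-f_0)$.

For the converse, take $r<1$ close to $1$, so that $\varepsilon\equiv\frac{1-r}r\left(\frac1{2f_0}-1\right)$ lies in $(0,1)$. Define $f$ by
$$
\frac1{f(x)}=(1-\varepsilon)\frac2{1+x}+\frac\varepsilon{h(x)},\qquad h(x)=(1-r)\frac{1+x}2+r\frac{2x}{1+x}.
$$
Weighted arithmetic and harmonic means of positive operator monotone functions are operator monotone. Clearly $f$ is symmetric and normalized. With $t=(1-x)/(1+x)$ we have $h(x)=\frac{1+x}2(1-rt^2)$. It follows that $f(0)=f_0$ and
$$
\varphi_f(t)=2f_0t^2\left(1-\varepsilon+\frac\varepsilon{1-rt^2}\right).
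$$
As $r\to1$, we have $\varepsilon\to0$, and so $\varphi_f(t)\to2f_0t^2$ for each $t<1$. Hence $\limsup_{r\to1}c_f\le f_0(1-f_0t^2)$ for each $0<t<1$. Now let $t\to1$.
\end{proof}

For an explicit counterexample, take $f_0=1/4$ and $r=9/10$, so that $\varepsilon=1/9$. At $t^2=1/2$ we get $\varphi_f(t)=3/11$, and therefore $c_f\le57/242<1/4$.

\begin{thebibliography}{99}
\bibitem{Bh} R. Bhatia, Matrix Analysis, Springer, 1997.
\bibitem{FCMC} Y.-J. Fan, H.-X. Cao, H.-X. Meng and L. Chen, An uncertainty relation in terms of generalized metric adjusted skew information and correlation measure, Quantum Inf. Process., Vol.15(2016), 5089--5106.
\bibitem{Fu} S. Furuichi, Schr\"odinger uncertainty relation with Wigner-Yanase skew information, Phys. Rev. A, Vol.82(2010), 034101.
\bibitem{FY} S. Furuichi and K. Yanagi, Schr\"odinger uncertainty relation, Wigner-Yanase-Dyson skew information and metric adjusted correlation measure, J. Math. Anal. Appl., Vol.388(2012), 1147--1156; arXiv:1010.0392.
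\bibitem{GI} P. Gibilisco and T. Isola, On a refinement of Heisenberg uncertainty relation by means of quantum Fisher information, J. Math. Anal. Appl., Vol.375(2011), 270--275.
\bibitem{Han} F. Hansen, Metric adjusted skew information, Proc. Natl. Acad. Sci. USA, Vol.105(2008), 9909--9916.
\bibitem{KS} S. Karlin and W. J. Studden, Tchebycheff Systems: With Applications in Analysis and Statistics, Interscience, 1966.
\bibitem{Kim} G. Kimura, Hiai--Petz skew informations and sharp uncertainty relations for a single observable, arXiv:2609.13870.
\bibitem{KMY} G. Kimura, A. Mayumi and H. Yamashita, Tight generalization of Robertson-type uncertainty relations, arXiv:2505.19861.
\bibitem{KY} C. K. Ko and H. J. Yoo, Uncertainty relation associated with a monotone pair skew information, J. Math. Anal. Appl., Vol.383(2011), 208--214.
\bibitem{Lieb} E. H. Lieb, Convex trace functions and the Wigner-Yanase-Dyson conjecture, Adv. Math., Vol.11(1973), 267--288.
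\bibitem{Luo} S. Luo, Heisenberg uncertainty relation for mixed states, Phys. Rev. A, Vol.72(2005), 042110.
\bibitem{Petz} D. Petz, Monotone metrics on matrix spaces, Linear Algebra Appl., Vol.244(1996), 81--96.
\bibitem{Rob} H. P. Robertson, An indeterminacy relation for several observables and its classical interpretation, Phys. Rev., Vol.46(1934), 794--801.
\bibitem{Schr} E. Schr\"odinger, Zum Heisenbergschen Unsch\"arfeprinzip, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl., Vol.19(1930), 296--303.
\bibitem{WY} E. P. Wigner and M. M. Yanase, Information contents of distributions, Proc. Natl. Acad. Sci. USA, Vol.49(1963), 910--918.
\bibitem{Y1} K. Yanagi, Uncertainty relation on Wigner-Yanase-Dyson skew information, J. Math. Anal. Appl., Vol.365(2010), 12--18.
\bibitem{Y2} K. Yanagi, Metric adjusted skew information and uncertainty relation, J. Math. Anal. Appl., Vol.380(2011), 888--892.
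\bibitem{Y3} K. Yanagi, Bounds on non-hermite Wigner-Yanase-Dyson skew information, arXiv:2609.27426.
\bibitem{YFK} K. Yanagi, S. Furuichi and K. Kuriyama, Uncertainty relations for generalized metric adjusted skew information and generalized metric adjusted correlation measure, J. Uncertain. Anal. Appl., Vol.1(2013), 12.
\bibitem{YO} S. Yu and C. H. Oh, Robertson-Schr\"odinger uncertainty relation refined by skew information, arXiv:1303.6404.
\end{thebibliography}
\end{document}
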